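\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IT}{{\mathbb T}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\vp}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Global smoothing by partition into cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global smoothing theorem of Bierstone and
Parusi\'nski. An induction on dimension, using uniformization and cell
decomposition, partitions a bounded subanalytic set into injective images of
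open cubes by mappings that are analytic up to the boundary. Covering each
cube by a torus gives the smoothing, with no flattening and no resolution of
singularities. We also prove the embedded smoothing theorem without
flattening, including its bound on the dimension of the set of critical
values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Hironaka's uniformization theorem presents a closed subanalytic set as the
image of a proper analytic mapping from a manifold of the same dimension.
Such a mapping is far from a resolution of singularities: its sheets overlap
in an uncontrolled way, and the inverse image of its set of critical values
need not be analytic. Bierstone and Parusi\'nski \cite{BP} showed that both
defects can be removed. They make the set semianalytic by local flattening,
and then combine the local blowings-up by induction on their number, using
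partitions in general position and resolving a fibre product at each step.

In this article, we show that the set need not be made semianalytic.
Uniformization moves a $d$-dimensional set into $\IR^d$. There it is a union
of cells, and the walls of the cells have dimension $d-1$, so that induction
on dimension applies.

\subsection{Global smoothing}\label{subsec:smoothing}
All spaces are real, Hausdorff and countable at infinity. We fix an analytic
manifold $V$ of dimension $n$ and a closed subanalytic set $X\subset V$ of
dimension $k\geq 0$. The following are Theorems 1.1 and 1.2 of \cite{BP},
each with an added assertion.

\begin{theorem}[Non-embedded smoothing]\label{thm:nonemb}
There exist a smooth open subanalytic subset $U$ of $X$ with
$\dim (X\setminus U)<k$, an analytic manifold $X'$ of pure dimension $k$, and
a proper analytic mapping $\vp\colon X'\to V$, such that:
\begin{enumerate}
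\item $\vp$ takes its values in $X$;
\item $B':=\vp^{-1}(X\setminus U)$ is a simple normal crossings hypersurface
of $X'$;
\item over each connected component of $U$, $\vp$ is a trivial analytic
covering with finitely many sheets.
\end{enumerate}
Moreover, $X'$ can be taken to be a disjoint union of tori, and the number of
sheets to be $2^k$.
\end{theorem}

\begin{theorem}[Embedded smoothing]\label{thm:emb}
There exist an $n$-dimensional analytic manifold $V'$, a closed
$k$-dimensional analytic submanifold $X'\subset V'$, a simple normal
crossings hypersurface $B'\subset V'$ transverse to $X'$, and a proper
analytic mapping $\vp\colon V'\to V$, such that:
\begin{enumerate}
\item $\dim\vp(B')<k$;
\item on $V'\setminus B'$, $\vp$ has finite fibres and rank $n$ everywhere;
\item some union of components of $X'\setminus B'$ is mapped isomorphically
onto a smooth open subanalytic subset $U$ of $X$ with
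$\dim(X\setminus U)<k$.
\end{enumerate}
Moreover, $\vp$ can be taken to be a trivial $2^n$-sheeted covering over
$V\setminus\vp(B')$.
\end{theorem}

Condition (1) of Theorem \ref{thm:emb} needs a comment. The mapping
constructed in \cite[\S2.4]{BP} (we refer to the arXiv version) sends compact
$n$-manifolds onto $n$-dimensional cells. The boundary points of these cells
are critical values, so $\dim\vp(B')=n-1$. When $k<n$, that construction
therefore gives the weaker condition
\begin{enumerate}
\item[($1'$)] $\dim\,(X\cap\vp(B'))<k$.
\end{enumerate}

Section \ref{sec:smoothing} proves Theorem \ref{thm:nonemb}, as well as the
embedded statement with ($1'$), (2), (3). It thus replaces the proofs of both
theorems in \cite{BP}, and it uses neither flattening nor resolution of
singularities. Section \ref{sec:emb} supplies the extra argument needed for
Theorem \ref{thm:emb} exactly as stated. It uses resolution of singularities
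once, and again no flattening.

\subsection{Partition into cubes}\label{subsec:cubes}
Let $I=(-1,1)$. A \emph{$d$-cube} in $\IR^n$ is a set $\ga(I^d)$, where $\ga$
is analytic in a neighbourhood of the closed cube $\ol I^d$, and
$\ga|_{I^d}$ is an injective immersion. A $0$-cube is a point.

\begin{theorem}\label{thm:cubes}
Every bounded subanalytic subset of $\IR^n$ is a finite disjoint union of
cubes.
\end{theorem}

Nothing is required of $\ga$ on $\partial I^d$ beyond analyticity, and the
cubes need not meet along faces. It is this freedom that makes the proof
short.

\begin{example}
Osgood's surface $\{(s,st,se^t): 0<s,t<1\}$ is not semianalytic at the
origin, but it is already a $2$-cube.
\end{example}

\begin{remark}[Earlier work]
We know of no proof of the smoothing theorems other than that of \cite{BP};
the parity of the number of sheets is studied in \cite{Savi}. The closest
predecessor of Theorem \ref{thm:cubes} is Nowak's covering of a relatively
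compact semianalytic set by ``special cubes'', and of a subanalytic set by
immersed cubes \cite{Now}. For smoothing, the cubes have to be both injective
and disjoint. Injective parametrizations of other kinds come from quantifier
elimination \cite{DD} and from the preparation theorem \cite{CM}; we use
neither. Parametrizing the walls of a cell and then interpolating linearly is
familiar from the Yomdin--Gromov lemma \cite{Gro}. The covering of a cube by
a torus appears in \cite[Remark 2.3(2)]{BP}.

In Section \ref{sec:emb}, the use of nonsingular systems of equations is
borrowed from model theory (cf.\ \cite{JW}). Lemma \ref{lem:retract} is in
the spirit of Efroymson's approximation theorem (cf.\ \cite{VV}), and its use
of principal minors goes back to \cite{GN}. Lemma \ref{lem:fold} is an
analytic form of the reflection construction for manifolds with corners
(cf.\ \cite{Dav}).
\end{remark}

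\section{Smoothing by tori}\label{sec:smoothing}

\subsection{Uniformization and cell decomposition}\label{subsec:tools}
We write \emph{definable} for globally subanalytic. A bounded subset of
$\IR^n$ is definable if and only if it is subanalytic. Definable sets are
closed under Boolean operations, products and projections. We use the
standard properties of dimension: $\dim(\ol A\setminus A)<\dim A$ for
$A\neq\emptyset$; a definable mapping does not raise dimension; and the
points where a definable analytic mapping has rank $<d$ have image of
dimension $<d$. For these facts and the next one, see \cite{vdD,DM}.

\smallskip\noindent
\emph{Cell decomposition.} Every definable set is a finite disjoint union of
analytic cells. After a permutation of the coordinates, a $d$-dimensional
cell is the graph of a definable analytic mapping on an open subset of
$\IR^d$. A bounded open cell in $\IR^d$, $d\geq1$, has the form
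\begin{equation}\label{eq:cell}
\{(x,y): x\in C,\ a(x)<y<b(x)\},
\end{equation}
where $C\subset\IR^{d-1}$ is a bounded open cell, and $a<b$ are bounded
definable analytic functions on $C$.

\smallskip\noindent
\emph{Uniformization} \cite[Thm.\,0.1]{BM88}. Every closed subanalytic set of
dimension $d$ is the image of a proper analytic mapping from an analytic
manifold of dimension $d$.

\smallskip
The proof of uniformization in \cite{BM88} is elementary; it depends on
neither flattening nor global resolution of singularities.

\subsection{Partition of a subanalytic set}

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
Let $A$ be the set. We argue by induction on $d=\dim A$, for all ambient
dimensions at once. If $d\leq0$, then $A$ is finite. Let $d\geq1$.

\smallskip\noindent
\emph{I. Subsets of $\IR^d$.} By cell decomposition and induction, we can
assume that $A$ is an open cell \eqref{eq:cell}. The graph of
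$(a,b)\colon C\to\IR^2$ is bounded, definable and of dimension $d-1$, so it
is a finite disjoint union of cubes. Let
$(\xi,\alpha,\beta)\colon I^q\to\IR^{d-1}\times\IR\times\IR$ parametrize one
of them. On $I^q$, we have $(\xi,\alpha,\beta)=(\id,a,b)\circ\xi$. Hence
$\xi$ is an injective immersion and $\alpha<\beta$. It follows that
\begin{equation}\label{eq:band}
(s,t)\longmapsto
\Bigl(\xi(s),\ \tfrac{1-t}{2}\,\alpha(s)+\tfrac{1+t}{2}\,\beta(s)\Bigr)
\end{equation}
is an injective immersion of $I^{q+1}$, onto the part of $A$ over $\xi(I^q)$.
This mapping is analytic near $\ol I^{q+1}$. The sets $\xi(I^q)$ partition
$C$, so the cubes \eqref{eq:band} partition $A$.

\smallskip\noindent
\emph{II. The general case.} By uniformization, $\ol A$ is an analytic image
of a compact manifold of dimension $d$. Cover the manifold by finitely many
closed coordinate boxes, and place disjoint copies of the boxes in $\IR^d$
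(adding dummy variables for any component of smaller dimension). We get a
compact definable set $K\subset\IR^d$ and a mapping $f$, analytic near $K$,
with $f(K)=\ol A$.

For each $x\in A$, choose the lexicographically least point of the compact
set $K\cap f^{-1}(x)$. The chosen points form a definable set $S$, which $f$
maps bijectively onto $A$. Let $S_0\subset S$ be the set of points where
$f$ has rank $<d$ as a mapping on an open subset of $\IR^d$. Then
$\dim f(S_0)<d$, so $f(S_0)$ is a finite disjoint union of cubes, by
induction. By case I, $S\setminus S_0$ is a finite disjoint union of cubes
$\ga(I^q)$. Each $f\circ\ga$ is an injective immersion on $I^q$, and it is
analytic near $\ol I^q$ because $\ga(\ol I^q)\subset K$. These cubes
partition $A\setminus f(S_0)$.
\end{proof}

The next lemma is all that we need to pass from local to global.

\begin{lemma}\label{lem:graphs}
There is a locally finite family of disjoint open subanalytic subsets $A_j$
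of $X$, with $\dim(X\setminus\bigcup A_j)<k$, such that each $A_j$ is
relatively compact in a chart of $V$, in which it is the graph of an analytic
mapping on an open subset of $\IR^k$.
\end{lemma}

\begin{proof}
Take a locally finite covering of $V$ by compact coordinate boxes
$K_1,K_2,\ldots$, and decompose each set
$(X\cap K_i)\setminus(K_1\cup\dots\cup K_{i-1})$ into cells, in the chart of
$K_i$. Let $\Sigma$ be the union of the closures of the cells of dimension
$<k$ and the frontiers $\ol C\setminus C$ of the cells $C$ of dimension $k$.
Then $\Sigma$ is closed and subanalytic, and $\dim\Sigma<k$. Since
$\ol{C'}\subset C'\cup\Sigma$ for every cell $C'$, the set $C\setminus\Sigma$
is the complement in $X$ of the closed set
$\Sigma\cup\bigcup_{C'\neq C}\ol{C'}$. Take as the $A_j$ the nonempty sets
$C\setminus\Sigma$.
\end{proof}

\subsection{Proof of the non-embedded theorem}
Let $\IT^k=(\IR/2\pi\IZ)^k$, and define $\cos\colon\IT^k\to\ol I^k$
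coordinatewise. The inverse image of $\partial I^k$ is the simple normal
crossings hypersurface $\{\sin\theta_1\cdots\sin\theta_k=0\}$. Its complement
has $2^k$ components, each mapped isomorphically onto $I^k$.

\begin{proof}[Proof of Theorem \ref{thm:nonemb}]
Partition each $A_j$ into cubes, in its chart. Let $U_i=\ga_i(I^k)$ be the
cubes of dimension $k$ so obtained, and let $U=\bigcup U_i$. The family
$\{U_i\}$ is locally finite, and $\dim(X\setminus U)<k$. An injective
immersion between $k$-manifolds is an open embedding. Hence $U_i$ is open in
$X$, $\ga_i\colon I^k\to U_i$ is an isomorphism, and the $U_i$ are the
components of $U$.

We claim that $\ga_i(\partial I^k)\subset X\setminus U$. Let
$s\in\partial I^k$, and take $s_\nu\in I^k$ tending to $s$. The point
$\ga_i(s)$ lies in $\ol{U_i}$, hence in $X$ and in no $U_l$ with $l\neq i$.
If it lay in $U_i$, then $s_\nu$ would converge in $I^k$, by continuity of
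the inverse of $\ga_i|_{I^k}$. This proves the claim.

Let $X'$ be the disjoint union of one torus $\IT^k$ for each $i$, and let
$\vp=\ga_i\circ\cos$ on the $i$th torus. The compact images
$\ol{U_i}\subset X$ form a locally finite family, so $\vp$ is proper and (1)
holds. By the claim, $\vp^{-1}(X\setminus U)$ is
$\{\sin\theta_1\cdots\sin\theta_k=0\}$ in each torus, and $\vp^{-1}(U_i)$
consists of $2^k$ copies of $U_i$. This gives (2) and (3).
\end{proof}

\begin{remark}\label{rem:weak}
Thickening the cubes gives the embedded statement with ($1'$), (2), (3). In a
chart where $U_i$ is a graph over an open subset of $\IR^k$, put
\[
\Phi_{i,c}(s,t)=\ga_i(s)+\Bigl(0,\ c\,t\prod_{l=1}^k(1-s_l^2)\Bigr),
\qquad (s,t)\in\ol I^k\times\ol I^{n-k},
\]
for small $c>0$. This is an open embedding on $I^n$. It maps $\partial I^n$
onto the union of $\ga_i(\partial I^k)$, which has dimension $<k$, and
$H_c:=\Phi_{i,c}(I^k\times\partial I^{n-k})$. The sets $H_c$ are pairwise
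disjoint, and a $k$-dimensional subanalytic subset of $X$ has interior points
in $X$. So $\dim(X\cap H_c)<k$ for all but countably many $c$. Choose such
values $c=c_i$, small enough that the images of the $\Phi_{i,c_i}$ form a
locally finite family. Let $V'$ be a disjoint union of tori $\IT^n$, and on
the $i$th torus take
\begin{gather*}
\vp=\Phi_{i,c_i}\circ\cos,\qquad B'=\{\sin\theta_1\cdots\sin\theta_n=0\},\\
X'=\{\theta_{k+1}=\dots=\theta_n=\pi/2\}.
\end{gather*}
Then $\vp$ is proper, $B'$ is transverse to $X'$, and ($1'$) and (2) hold.
For (3), take one component of $X'\setminus B'$ in each torus.
\end{remark}

\section{Embedded smoothing with few critical values}\label{sec:emb}

To get condition (1) of Theorem \ref{thm:emb}, we may modify $V$ only over a
set $Y$ of dimension $<k$. We will find equations for $U$ that are analytic
on all of $V\setminus Y$, and adjoin them to $V$ as new coordinates.

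\subsection{Implicit mappings}
Let $\Omega\subset\IR^p$ be open and definable. A \emph{presentation} on
$\Omega$ is a pair $(u,F)$ with the following properties. The mapping
$u\colon\Omega\to\IR^m$ is definable, analytic, and bounded on bounded sets.
The mapping $F$, with values in $\IR^m$, is analytic near the \emph{closure}
in $\IR^{p+m}$ of the graph of $u$. Finally,
\[
F(x,u(x))=0,\qquad \det\partial_uF(x,u(x))\neq0,\qquad x\in\Omega.
\]
We call a mapping $f$ on $\Omega$ \emph{implicit} if its components are among
those of $u$, for some presentation $(u,F)$. We then write $u_f$ for the
corresponding coordinates of $\IR^m$.

Polynomials are implicit. Restrictions, tuples and composites of implicit
mappings are implicit. (If $(u,F)$ presents $f$ and $(v,H)$ presents $g$,
then the block triangular system $F(x,u)=0$, $H(u_f,v)=0$ presents
$g\circ f$.) We also have the following rule.
\begin{itemize}
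\item[($*$)] If $G\colon\Omega\times I^d\to\IR^d$ is implicit, and each
$G(x,\cdot)$ has a unique zero $\s(x)$, at which $\partial_sG$ is invertible,
then $\s$ is implicit.
\end{itemize}
Indeed, $\s$ is bounded, definable and analytic. If $(u,F)$ presents $G$, use
the system $F(x,s,u)=0$, $u_G=0$ in the unknowns $(s,u)$. A vector
$(\dot s,\dot u)$ in the kernel of its Jacobian satisfies
$\dot u=(\partial_su)\dot s$ and $(\partial_sG)\dot s=0$, so it is zero.

We call $\psi\colon I^d\to\IR^p$, $p\geq d$, \emph{triangular} if it is
implicit and, for each $j\leq d$, $\psi_j$ depends only on $s_1,\dots,s_j$
and $\partial\psi_j/\partial s_j>0$. Such a mapping is an embedding. Its
image $U$, in any ordering of the coordinates of $\IR^p$, will be called a
\emph{triangular $d$-cell}. The frontier $\ol U\setminus U$ is compact, of
dimension $<d$.

\begin{lemma}\label{lem:triang}
Up to a definable set of dimension $<d$, a bounded definable set of dimension
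$d$ is a finite disjoint union of triangular $d$-cells.
\end{lemma}

\begin{proof}
By cell decomposition, it is enough to treat the graph of a bounded definable
mapping $g$ on a bounded open set $\Omega\subset\IR^d$. We do this, without
permuting coordinates, by induction on $d$. The case $d=0$ is trivial.

Partition the graph into cubes, by Theorem \ref{thm:cubes}, and let
$(\xi,\zeta)$, with $\zeta=g\circ\xi$, parametrize a cube of dimension $d$.
Since $\xi$ is injective on $I^d$, its Jacobian determinant vanishes only on
a set of dimension $<d$. The complement of this set is mapped isomorphically
onto an open subset of $\Omega$, on which $g$ is presented by the system
$\xi(s)=x$, $\zeta(s)=y$ in the unknowns $(s,y)$. Decomposing these open sets
into cells, and discarding a set of dimension $<d$, we can assume that $g$ is
implicit and that $\Omega$ is a cell \eqref{eq:cell}.

Apply the inductive hypothesis to the graph of $(a,b)$. For each of the
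resulting triangular mappings, \eqref{eq:band} defines a triangular mapping
$\chi\colon I^d\to\Omega$. The mappings $(\chi,g\circ\chi)$ are as required.
\end{proof}

\subsection{Retraction onto a cell}

\begin{lemma}\label{lem:retract}
\begin{enumerate}
\item For every compact definable $K\subset\IR^p$, there is a continuous
function $h\colon\IR^p\to[0,\infty)$ with zero set $K$, which is implicit on
$\IR^p\setminus K$.
\item For every triangular cell $U\subset\IR^p$, with frontier $Y$, there is
an implicit mapping $\rho\colon\IR^p\setminus Y\to U$ that is the identity on
$U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $K=\emptyset$, take $h=1$. Assume (1) in dimensions $<d$. We prove (2),
and then (1), in dimension $d$.

(2) If $d=0$, take $\rho$ constant. Otherwise, let $U=\psi(I^d)$ with $\psi$
triangular, and let $h$ be given by (1) for $Y$. Write
$\xi=(\psi_1,\dots,\psi_d)$, $\hat x=(x_1,\dots,x_d)$, and
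\[
e=h\circ\psi,\qquad
\ell(s)=\Bigl(\frac{s_1}{1-s_1^2},\dots,\frac{s_d}{1-s_d^2}\Bigr).
\]
The function $e$ is positive on $I^d$. It tends to $0$ at $\partial I^d$,
because $\psi$ is a homeomorphism onto $U$.

All principal minors of the triangular matrix $\partial_s\xi(s)$ are
positive. Let $\eta(s)>0$ be its distance, in operator norm, from the set of
matrices having a principal minor $\leq0$. The function
$w=(|\partial_se|\,|\ell|+e\,|\partial_s\ell|)/\eta$ is continuous and
definable on $I^d$. Both $e$ and $e/(1+w)$ extend to continuous definable
functions on $\ol I^d$ with zero set $\partial I^d$. By {\L}ojasiewicz's
inequality \cite[Thm.\,6.4]{BM88}, some power $e^m$, $m\geq1$, is at most a
constant times $e/(1+w)$. So $e^{m-1}w$ is bounded and, for small $c>0$,
\[
|\partial_s(ce^m\ell)|\leq cm\,e^{m-1}w\,\eta<\eta .
\]
Thus all principal minors of $P:=\partial_s(\xi-ce^m\ell)$ are positive. Put
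$\ep=ch^m$, and define
\[
G(x,s)=\xi(s)-\hat x+\bigl(\ep(x)-\ep(\psi(s))\bigr)\ell(s),
\qquad x\in\IR^p\setminus Y,\ s\in I^d.
\]

Fix $x$. Then $\partial_sG=P+\Lambda$, where $\Lambda=\ep(x)\partial_s\ell$
is diagonal with positive entries. Expanding in terms of the principal
submatrices $P_J$, we get
\[
\det\partial_sG=\sum_{J\subset\{1,\dots,d\}}\det P_J
\prod_{j\notin J}\Lambda_{jj}>0.
\]
As $s\to\partial I^d$, $\xi(s)$ stays bounded, $\ep(\psi(s))\to0$ and
$|\ell(s)|\to\infty$; hence $|G(x,s)|\to\infty$. So
$G(x,\cdot)\colon I^d\to\IR^d$ is a proper local isomorphism. It is therefore
a covering, and hence bijective. Let $\s(x)$ be its zero.

The functions $(1-s_j^2)G_j$ are polynomials in $x$, $s$, $\psi(s)$, $h(x)$
and $h(\psi(s))$, so they are implicit. By ($*$), $\s$ is implicit. Since
$G(\psi(s),s)=0$, we have $\s\circ\psi=\id$. Take $\rho=\psi\circ\s$.

(1) By Lemma \ref{lem:triang}, $K$ is the union of a compact definable set of
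dimension $<d$ and the closures of finitely many triangular $d$-cells. Taking
products of functions, we can assume that $K=\ol U$, with $U$, $Y$, $h$ and
$\rho$ as above. The function $h(x)\,|x-\rho(x)|^2$, extended by $0$ on $Y$,
is continuous because $\rho$ is bounded, and its zero set is $Y\cup U=K$.
\end{proof}

\subsection{Folding along a hypersurface}
Recall that a hypersurface $D$ has normal crossings and is transverse to a
submanifold $S$ if, in suitable local coordinates, $D=\{x_1\cdots x_r=0\}$
and $S$ is either empty or of the form $\{x_{q+1}=\dots=x_n=0\}$, $q\geq r$.

\begin{lemma}\label{lem:fold}
Let $N$ be an analytic $n$-manifold, $S\subset N$ a closed submanifold,
$D\subset N$ a normal crossings hypersurface transverse to $S$, and $\Omega$
a union of components of $N\setminus D$. Then there is a proper analytic
mapping $\kappa\colon V'\to N$ from an $n$-manifold, with values in
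$\ol\Omega$, such that $\kappa^{-1}(S)$ is a submanifold, $\kappa^{-1}(D)$ is
a simple normal crossings hypersurface transverse to it, and
$V'\setminus\kappa^{-1}(D)$ consists of $2^n$ disjoint open sets, each mapped
isomorphically onto $\Omega$.
\end{lemma}

\begin{proof}
For $r=n,n-1,\dots,2$ in turn, blow up the locus where $r$ branches of the
strict transform of $D$ meet. At that stage no more than $r$ branches meet,
so the centre is smooth and is locally an intersection of branches. The local
form above is preserved by taking inverse images of $D$ and $S$. At the end,
the strict transforms of $D$ and of the $n-1$ exceptional divisors are
smooth. We can therefore assume that $D=D_1\cup\dots\cup D_n$, where each
$D_j$ is a smooth closed hypersurface, possibly disconnected or empty.

Cut $N$ along $D_1$, so that each point of $D_1$ is replaced by its two local
sides, and glue two copies of the resulting manifold along their boundaries.
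If a side is given locally by $x_1\geq0$, use $t=\pm\sqrt{x_1}$,
$x_2,\dots,x_n$ as coordinates, with the sign indicating the copy. Replacing
$x_1$ by $vx_1$, where $v>0$ is analytic, replaces $t$ by $t\sqrt v$, so
these charts are analytically compatible. The new manifold is proper over
$N$, and is a trivial double covering over $N\setminus D_1$.

Repeat this with the inverse images of $D_2,\dots,D_n$. We get a proper
mapping $\kappa$ that is a trivial $2^n$-sheeted covering over
$N\setminus D$. In coordinates on $N$ as above, it has the local form
\[
t\longmapsto(t_1^2,\dots,t_r^2,t_{r+1},\dots,t_n).
\]
This gives the assertions about $\kappa^{-1}(S)$ and $\kappa^{-1}(D)$. It
also shows that a small ball, with $\kappa^{-1}(D)$ removed, is mapped into a
single component of $N\setminus D$. Hence the closure of
$\kappa^{-1}(\Omega)$ is open as well as closed. Let $V'$ be this closure.
\end{proof}

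\subsection{Proof of the embedded theorem}
We use two classical results. The first is that $V$ is isomorphic to a closed
analytic submanifold of some $\IR^p$ \cite{Gra}. The second is resolution of
singularities, in the following form.

\smallskip\noindent
\emph{Resolution.} Let $Z$ be an analytic space, $E$ and $S$ closed
subspaces, and $\Ga\subset Z\setminus E$ an open subset such that $\Ga$ and
$S\cap\Ga$ are smooth. Then there are a proper morphism $\pi\colon N\to Z$
from a manifold, a closed submanifold $S'\subset N$, and a normal crossings
hypersurface $D\supset\pi^{-1}(E)$ transverse to $S'$, such that
$\Omega:=\pi^{-1}(\Ga)$ is disjoint from $D$, and $\pi$ maps the pair
$(\Omega,S'\cap\Omega)$ isomorphically onto $(\Ga,S\cap\Ga)$.

\smallskip
This is desingularization of $Z$, followed by principalization of the ideal
of $E$, and embedded desingularization of $S$ relative to the resulting
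divisor. Components of $N$ or $S'$ that miss $\Omega$ are discarded. See
\cite[Thms.\,5.10, 5.11]{Hir} and \cite[Thms.\,1.6, 1.10 and \S13]{BM97}. The
constructions of \cite{BM97} are canonical, so they glue over an exhaustion
of $Z$ by relatively compact open sets.

\begin{proof}[Proof of Theorem \ref{thm:emb}]
Regard $V$ as a closed submanifold of $\IR^p$. By Lemmas \ref{lem:graphs} and
\ref{lem:triang}, there is a locally finite family of disjoint triangular
$k$-cells $U_i$, open in $X$, whose union $U$ satisfies
$\dim(X\setminus U)<k$. Let $Y_i=\ol{U_i}\setminus U_i$ and $Y=\bigcup Y_i$.
Then $Y$ is closed, subanalytic and disjoint from $U$, and $\dim Y<k$.

Let $h_i$ and $\rho_i$ be given by Lemma \ref{lem:retract} for $Y_i$ and
$U_i$. The mapping $x-\rho_i(x)$ vanishes exactly on $U_i$. At a point of
$U_i$, the kernel of its differential is the tangent space of $U_i$. Its
components therefore generate the ideal of the submanifold $U_i$ in
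$V\setminus Y_i$.

Choose a presentation $(u_i,F_i)$ of $(h_i,\,x-\rho_i(x))$ on
$\IR^p\setminus Y_i$, with $u_i$ taking values in $\IR^{m_i}$. Let $y_i$ and
$z_{i1},\dots,z_{ip}$ be the coordinates of $\IR^{m_i}$ corresponding to
$h_i$ and $x-\rho_i(x)$. Let $Z_i$ be the analytic space defined by $F_i=0$
in the open subset of $V\times\IR^{m_i}$ where $F_i$ is defined, and let
$\Ga_i$ be the graph of $u_i$ over $V\setminus Y_i$. By the implicit function
theorem, $\Ga_i$ is an open subspace of $Z_i$, isomorphic to
$V\setminus Y_i$. Its closure $\ol{\Ga_i}$ in $V\times\IR^{m_i}$ lies in
$Z_i$, and is proper over $V$ because $u_i$ is bounded on bounded sets. The
set $\ol{\Ga_i}\setminus\Ga_i$ lies over $Y_i$, and $y_i$ vanishes on it
because $h_i$ is continuous.

Take a locally finite family of open neighbourhoods $O_i$ of $\ol{U_i}$ in
$V$. Replace $Z_i$ by the union of $\Ga_i$ and the part of $Z_i$ over $O_i$;
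this open subspace still contains $\ol{\Ga_i}$. Over $V\setminus\ol{O_i}$,
the projection $Z_i\to V$ is now an isomorphism, and $(y_i)$ and
$(z_{i1},\dots,z_{ip})$ are unit ideals. Hence the fibre product $Z$ of all
the $Z_i$ over $V$ is an analytic space, and the locally finite products
\[
\prod_i\,(y_i),\qquad \prod_i\,(z_{i1},\dots,z_{ip})
\]
define closed subspaces $E$ and $S$ of $Z$, respectively. Let $\Ga\subset Z$
be the fibre product of the $\Ga_i$. By the preceding paragraphs:
\begin{itemize}
\item $\Ga$ is open in $Z\setminus E$, and the pair $(\Ga,S\cap\Ga)$ projects
isomorphically onto $(V\setminus Y,U)$;
\item $\ol\Ga$ is proper over $V$, and $\ol\Ga\setminus\Ga$ lies in $E$ and
over $Y$.
\end{itemize}

Apply resolution. Then $N$ has pure dimension $n$ and $S'$ has pure dimension
$k$. Since
$\ol\Omega\setminus\Omega\subset\pi^{-1}(\ol\Ga\setminus\Ga)\subset D$, the
set $\Omega$ is a union of components of $N\setminus D$. Let
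$\kappa\colon V'\to N$ be given by Lemma \ref{lem:fold} for $S'$, $D$ and
$\Omega$. Put $X'=\kappa^{-1}(S')$ and $B'=\kappa^{-1}(D)$, and let $\vp$ be
$\pi\circ\kappa$ followed by the projection $Z\to V$.

The mapping $\pi\circ\kappa$ is proper and takes its values in $\ol\Ga$, so
$\vp$ is proper. Moreover, $\pi\circ\kappa$ maps $B'$ into
$\ol\Ga\setminus\Ga$, so $\vp(B')\subset Y$, which proves (1). The pair
$(V'\setminus B',X'\setminus B')$ consists of $2^n$ copies of
$(V\setminus Y,U)$, which proves (2) and (3). Finally, the image of $\vp$ is
closed and contains the dense set $V\setminus Y$. Hence $\vp(B')=Y$, and the
last assertion follows.
\end{proof}

\end{document}
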